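\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,graphicx}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exam}[thrm]{Example}
\newtheorem{rema}[thrm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\introthm}[3]{\par\medskip\noindent\textbf{#1 #2.} {\itshape #3}\par\medskip}
\renewcommand{\hat}[1]{\widehat{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\hyp}{\mathrm{hyp}}
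\newcommand{\uni}{\mathrm{uni}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fin}{\mathrm{f}}
\newcommand{\ind}{\mathrm{ind}\text{-}}
\newcommand{\bigast}{\mathop{\scalebox{1.5}{\raisebox{-0.2ex}{$\ast$}}}\nolimits}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rep}{Rep}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\stker}{StKer}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\YD}{YD}

\title[Finite index quantum subgroups and finite quotients]{Finite index quantum subgroups are induced from finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a quantum subgroup of index $n$ in a discrete quantum group is
induced from a finite quotient whose order divides $n!$. The bound is optimal,
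and the subgroup need not contain a normal quantum subgroup of finite index.
The proof rests on the fact, also established here, that a commutative Q-system
in a unitarily braided C*-tensor category generates a fusion category.
As an application, we classify the finite index quantum subgroups of every
non-trivial free product of discrete quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Poincar\'e, a subgroup of index $n$ in a group is the
preimage of a subgroup of a finite quotient whose order divides $n!$. The reason
is that the group acts on the $n$ cosets, and $n$ points have only $n!$
permutations. For a discrete quantum group $\Gamma$ this argument is not
available. The coset space of a finite index quantum subgroup is a finite
dimensional C*-algebra, and already $\C^4$ has an infinite quantum automorphism
group.

Quantum subgroups of $\Gamma$ correspond to subhypergroups of the hypergroup
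$\Gamma_{\hyp}=\irr\hat{\Gamma}$. They were classified for the duals of free
unitary quantum groups by A.~Freslon and M.~Weber \cite{FW}, and for free
products of these by M.~Hoshino and K.~Kitamura \cite{HK}. The general theory of
finite index quantum subgroups is due to Hoshino \cite{Ho}. His main theorem
\cite[Theorem 4.11]{Ho} says that they are induced from the unimodularization
$\Gamma\to\Gamma_{\uni}$, so that they all contain the stable kernel of this
morphism. To our knowledge this is the strongest general restriction known so
far. It gives no condition when $\Gamma$ is unimodular, and it is applied in
\cite{Ho} by passing to a non-unimodular deformation of $\Gamma$.

The first objective of this paper is to replace the unimodularization by a
finite quantum group, with the same bound as for groups.

\introthm{Theorem}{\ref{thrm:main}}{
Let $\Gamma'$ be a quantum subgroup of index $n<\infty$ in a discrete quantum
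group $\Gamma$.
\begin{enumerate}
\item There is a finite quotient $q\colon\Gamma\to F$, with $\abs{F}$ dividing
$n!$, such that $\Gamma'$ is the preimage of a quantum subgroup of index $n$ in $F$.
\item There is a finite quantum subgroup $\Phi$ of $\Gamma$, with $\abs{\Phi}$
dividing $n!$ and $\pi\star\Phi_{\hyp}=\Phi_{\hyp}\star\pi$ for all
$\pi\in\Gamma_{\hyp}$, which has the following property: if $\Phi$ is trivial,
then $F$ is an ordinary group and $q$ comes from an $F$-grading of
$\rep^{\fin}\hat{\Gamma}$.
\end{enumerate}}

Finite quantum groups are unimodular, so (i) contains Hoshino's theorem. It also
identifies the largest subhypergroup that can take the place of the stable kernel
in that theorem (Corollary \ref{coro:residual}). Statement (i) is sharp in three
respects. The bound $n!$ is attained. A quantum subgroup of index $3$ may contain
no normal quantum subgroup of finite index, so the other familiar form of
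Poincar\'e's theorem is false. Finally, the statement fails for finite index
right coideals, although these do descend to $\Gamma_{\uni}$ by
\cite[Proposition 4.5]{Ho}.

The quotient $F$ is the Hopf image, in the sense of \cite{BB}, of the
quasi-regular representation. For finite dimensional Hopf algebras this quotient
was studied by S.~Burciu \cite{Bu} and L.~Kadison \cite{Ka}, and the case of index
$3$ in a semisimple Hopf algebra by S.~Natale \cite[Section 2.5]{Na}. For infinite
$\Gamma$, the closely related Schlichting completion was constructed by
A.~Skalski, R.~Vergnioux and C.~Voigt \cite{SVV}. Our task is to prove that $F$ is
finite and to bound its order. We deduce this from a purely categorical result.

\introthm{Theorem}{\ref{thrm:finite depth}}{
Let $A$ be a commutative Q-system of dimension $d$ in a C*-tensor category with a
unitary braiding. Then $A$ generates a fusion category $\cl{C}$, and $\dim\cl{C}$
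is bounded in terms of $d$. If all objects of $\cl{C}$ have integer dimension,
then $\prod_{j=0}^{d}([A]-j)=0$ in the fusion ring of $\cl{C}$.}

The proof combines rigidity with amenability. The projection onto local modules,
due to A.~Kirillov and V.~Ostrik \cite{KO}, and a Pimsner--Popa inequality
\cite{PP} show that the fusion matrix of $A$ has no spectrum in $(d-1,d)$. On the
other hand, R.~Longo and J.E.~Roberts showed that a unitary braiding forces
amenability \cite[Section 5]{LRo}, and we prove a quantitative form of their
result for $A$. Together these make $d$ an eigenvalue, which is possible only in
a fusion category. Divisibility then follows by an old argument of
H.F.~Blichfeldt \cite{Bl}.

The second objective is classification. Let $\Ch(\Gamma)$ be the chain group,
that is, the universal grading group of $\rep^{\fin}\hat{\Gamma}$. Part (ii) of
Theorem \ref{thrm:main} shows that $\Ch(\Gamma)$ accounts for all finite index
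quantum subgroups whenever $\hat{\Gamma}$ is connected, and also in the following
case.

\introthm{Corollary}{\ref{coro:free product}}{
Let $(\Gamma_{\lambda})_{\lambda\in\Lambda}$ be discrete quantum groups, at least
two of which are non-trivial. Then the finite index quantum subgroups of
$\bigast_{\lambda}\Gamma_{\lambda}$ are in index-preserving bijection with the
finite index subgroups of $\bigast_{\lambda}\Ch(\Gamma_{\lambda})$.}

This was known when the factors are duals of connected simply-connected compact
Lie groups, or duals of free unitary quantum groups
\cite[Corollaries 5.7 and 5.8]{Ho}.

The paper is organized as follows. Section 2 fixes notation and states the
results we quote. Section 3 proves the finiteness of commutative Q-systems and
does not involve quantum groups. Section 4 contains the main theorem and the
examples showing its sharpness. Section 5 treats chain groups and free products.

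\section{Preliminaries}

Inner products are linear in the second variable. We use Sweedler's notation.
Tensor categories are treated as strict, have a simple unit $\one$, and are closed
under direct sums and subobjects. Identity morphisms are written as $1$. Our
general reference is \cite{NT}.

\subsection{Discrete quantum groups and their subgroups}
We follow the conventions of \cite{Ho}. A discrete quantum group $\Gamma$ is given
by the Hopf $\ast$-algebra $\cl{O}(\hat{\Gamma})$ spanned by the coefficients of
the irreducible unitary representations $U_{\pi}\in B(H_{\pi})\otimes
\cl{O}(\hat{\Gamma})$ of its compact dual. The algebra $\ell^{\infty}(\Gamma)$
consists of the functionals $X$ on $\cl{O}(\hat{\Gamma})$ for which
$(\id\otimes X)(U_{\pi})$ is uniformly bounded. The order of $\Gamma$ is
$\abs{\Gamma}=\dim\cl{O}(\hat{\Gamma})$. The hypergroup $\Gamma_{\hyp}$ is the set
$\irr\hat{\Gamma}$, where $\pi\star\rho$ is the set of irreducible constituents of
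$\pi\otimes\rho$.

A quantum subgroup $\Gamma'$ is a Hopf $\ast$-subalgebra
$\cl{O}(\hat{\Gamma'})\subset\cl{O}(\hat{\Gamma})$, or equivalently a
subhypergroup $\Gamma'_{\hyp}\subset\Gamma_{\hyp}$. Let $\omega=\omega_{\Gamma'}$
be the functional such that $(\id\otimes\omega)(U_{\pi})$ is $1$ for
$\pi\in\Gamma'_{\hyp}$ and $0$ for all other $\pi$. Then
\begin{equation}\label{eq:E}
E(x):=\omega(x_{(1)})x_{(2)}=x_{(1)}\omega(x_{(2)})
\end{equation}
is the equivariant conditional expectation onto $\cl{O}(\hat{\Gamma'})$, and
$\omega=\eps\circ E$. The index $[\Gamma:\Gamma']$ is the index of $E$. We put
\[
\ell^{\infty}(\Gamma/\Gamma')=\{X\in\ell^{\infty}(\Gamma)\mid X(xy)=X(x)\eps(y)
\text{ for all }x\in\cl{O}(\hat{\Gamma}),\ y\in\cl{O}(\hat{\Gamma'})\},
\]
and define $\ell^{\infty}(\Gamma'\backslash\Gamma)$ symmetrically. The subgroup is
\emph{normal} if these two algebras coincide.

\begin{prop}[{\cite[Proposition 3.5 and its proof, Proposition 3.8]{Ho}}]
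\label{prop:index}
The index $[\Gamma:\Gamma']$ is finite if and only if there are finitely many
cosets $\pi\star\Gamma'_{\hyp}$. In this case
$[\Gamma:\Gamma']=\dim\ell^{\infty}(\Gamma/\Gamma')$, and there are
$\xi_1,\dots,\xi_r\in\cl{O}(\hat{\Gamma})$ with $x=\sum_i\xi_iE(\xi_i^*x)$ for all
$x\in\cl{O}(\hat{\Gamma})$.
\end{prop}

A morphism $q\colon\Gamma\to F$ is a Hopf $\ast$-homomorphism
$q\colon\cl{O}(\hat{\Gamma})\to\cl{O}(\hat{F})$. We call it a \emph{finite
quotient} if it is surjective and $\abs{F}<\infty$. We say that $\Gamma'$ is the
\emph{preimage} of a quantum subgroup $F'$ of $F$ if
\[
\cl{O}(\hat{\Gamma'})=\{x\in\cl{O}(\hat{\Gamma})\mid
(q\otimes\id)\Delta(x)\in\cl{O}(\hat{F'})\otimes\cl{O}(\hat{\Gamma})\}.
\]
Let $q_{\hyp}(\pi)\subset F_{\hyp}$ be the set of constituents of
$(\id\otimes q)(U_{\pi})$. A subset $L\subset\Gamma_{\hyp}$ is \emph{$q$-stable} if
$\pi\in L$ and $q_{\hyp}(\pi)\cap q_{\hyp}(\pi')\neq\emptyset$ imply $\pi'\in L$.
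The \emph{stable kernel} $\stker q_{\hyp}$ is the smallest $q$-stable subhypergroup.

\subsection{Commutative Q-systems}
Let $\cl{D}$ be a C*-tensor category with a unitary braiding $\sigma$. A
\emph{commutative Q-system} in $\cl{D}$ is an associative algebra $(A,m,u)$, with
product $m\colon A\otimes A\to A$ and unit $u\colon\one\to A$, such that
\[
u^*u=1,\qquad mm^*=d\cdot1\ \text{ for a scalar }d,\qquad m\sigma_{A,A}=m.
\]
The Frobenius relations $m^*m=(m\otimes1)(1\otimes m^*)=(1\otimes m)(m^*\otimes1)$
then hold automatically (\cite[Section 6]{LRo}, see also \cite{BKLR}). Hence
$R=m^*u$ gives a solution $(R,R)$ of the conjugate equations for $A$. Since
$\sigma_{A,A}R=R$, we have $R^*(1\otimes X)R=R^*(X\otimes1)R$ for $X\in\End(A)$.
So this solution is standard, and $d=R^*R$ is the dimension of $A$. As $A$
contains $\one$, either $d=1$ or $d\ge2$.

The \emph{category generated by $A$} consists of the subobjects of finite direct
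sums of tensor powers of $A$. It is rigid because $A$ is self-dual.

\subsection{The regular half-braiding}\label{subsec:regular}
Let $\cl{C}$ be a rigid C*-tensor category with irreducible objects
$(U_s)_{s\in\irr\cl{C}}$ of dimensions $d_s$, and put $\dim\cl{C}=\sum_sd_s^2$. We
write $\Tr$ and $\tr$ for the categorical trace and its normalization. The
\emph{fusion matrix} $N_X$ of an object $X$ is the operator on
$\ell^2(\irr\cl{C})$ given by $N_X\delta_s=\sum_t\dim\Hom(U_t,X\otimes U_s)\delta_t$.

We use the following construction of S.~Neshveyev and M.~Yamashita
\cite[Section 3]{NY}. Ind-objects $Z$ of $\cl{C}$ with unitary half-braidings
$c_X\colon X\otimes Z\to Z\otimes X$ form a C*-tensor category
$\cl{Z}(\ind\cl{C})$ with a unitary braiding. By \cite[Theorem 3.4]{NY} it contains
an object $Z_{\reg}=\bigoplus_sU_s\otimes\bar{U}_s$. The normalized standard
solutions $\zeta_s\colon\one\to U_s\otimes\bar{U}_s$ form an orthonormal basis of
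$\Hom_{\ind\cl{C}}(\one,Z_{\reg})$. The defining formula of the half-braiding of
$Z_{\reg}$ gives
$(\zeta_t^*\otimes1)c_X(1\otimes\zeta_s)=d_t^{-1}(\id\otimes\Tr_{U_s})(p_t)$, where
$p_t$ projects $X\otimes U_s$ onto its $U_t$-isotypic part. Therefore
\begin{equation}\label{eq:regular}
\Tr_X\bigl((\zeta_t^*\otimes1)c_X(1\otimes\zeta_s)\bigr)=\ip{\delta_t,N_X\delta_s}.
\end{equation}

\subsection{Yetter--Drinfeld modules}
We write a unitary representation $U$ of $\hat{\Gamma}$ on $Y$ as a coaction
$\delta(\xi)=U(\xi\otimes1)=\xi_{(0)}\otimes\xi_{(1)}$. Unitarity means that
$\ip{\xi_{(0)},\eta_{(0)}}\xi_{(1)}^*\eta_{(1)}=\ip{\xi,\eta}1$. Let $\YD(\Gamma)$ be
the category of finite dimensional Hilbert spaces $Y$ carrying such a coaction and
a unital $\ast$-representation of $\cl{O}(\hat{\Gamma})$, subject to
\begin{equation}\label{eq:YD}
\delta(x\xi)=x_{(2)}\xi_{(0)}\otimes x_{(3)}\xi_{(1)}S^{-1}(x_{(1)}).
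\end{equation}
This is the unitary Drinfeld center of $\rep^{\fin}\hat{\Gamma}$. Its tensor product
and its unitary braiding are given by
\begin{gather*}
x(\xi\otimes\eta)=x_{(2)}\xi\otimes x_{(1)}\eta,\qquad
\delta(\xi\otimes\eta)=\xi_{(0)}\otimes\eta_{(0)}\otimes\xi_{(1)}\eta_{(1)},\\
\sigma(\xi\otimes\eta)=\xi_{(1)}\eta\otimes\xi_{(0)}.
\end{gather*}
The last formula also gives an isomorphism $\pi\otimes Y\cong Y\otimes\pi$ in
$\rep^{\fin}\hat{\Gamma}$ for every $\pi\in\rep^{\fin}\hat{\Gamma}$ and
$Y\in\YD(\Gamma)$.

\section{Finiteness of commutative Q-systems}

Throughout this section, $(A,m,u)$ is a commutative Q-system of dimension $d$ in a
C*-tensor category $\cl{D}$ with a unitary braiding $\sigma$. We do not assume that
$\cl{D}$ is rigid.

\subsection{A spectral gap}
For $Z\in\cl{D}$, define the partial trace $\tau\colon\End(A\otimes Z)\to\End(Z)$ by
$\tau(X)=(R^*\otimes1)(1\otimes X)(R\otimes1)$. It is a positive
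$\End(Z)$-bimodule map with $\tau(1)=d$. We put
\[
M=\sigma_{Z,A}\sigma_{A,Z}\in\End(A\otimes Z),\qquad T_Z=\tau(M)\in\End(Z).
\]
The projection $P$ below is the projection of \cite{KO} onto the local part of the
free module $A\otimes Z$.

\begin{lemm}\label{lemm:gap}
There is a projection $P\in\End(A\otimes Z)$ which commutes with $1\otimes\End(Z)$
and satisfies $\tau(P)=T_Z$. Moreover $\Sp T_Z\subset[0,d-1]\cup\{d\}$.
\end{lemm}
\begin{proof}
Call $Q\in\End(A\otimes Z)$ a module map if $Q(m\otimes1)=(m\otimes1)(1\otimes Q)$.
For $X\in\End(A\otimes Z)$ set
\[
\cl{E}(X)=d^{-1}(m\otimes1)(1\otimes X)(m^*\otimes1).
\]
Then $\cl{E}(1)=1$ and $\cl{E}(X^*)=\cl{E}(X)^*$. By the Frobenius relations and
associativity, $\cl{E}(X)$ is a module map. If $Q$ is a module map, then
$\cl{E}(QX)=Q\cl{E}(X)$, and in particular $\cl{E}(Q)=Q$. We also have
\begin{equation}\label{eq:tau}
(u^*\otimes1)\cl{E}(X)(u\otimes1)=d^{-1}\tau(X).
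\end{equation}
Put $P=\cl{E}(M)$. Since $\cl{E}(P)=\cl{E}(M)$, equation \eqref{eq:tau} gives
$\tau(P)=T_Z$. By naturality of the braiding, $M$ commutes with $1\otimes\End(Z)$,
and hence so does $P$.

We show that $P$ is a projection. On $A\otimes A\otimes Z$ write
$\sigma_1=\sigma_{A,A}\otimes1$, $M_2=1\otimes M$ and
$M'=\sigma_{Z,A\otimes A}\sigma_{A\otimes A,Z}$. The braid relation gives
$M'=\sigma_1^*M_2\sigma_1M_2$, and naturality gives
$(m^*\otimes1)M^*=M'^*(m^*\otimes1)$. Using commutativity twice, we obtain
\begin{align*}
PM^*&=d^{-1}(m\otimes1)M_2M'^*(m^*\otimes1)
=d^{-1}(m\otimes1)\sigma_1^*M_2^*\sigma_1(m^*\otimes1)=\cl{E}(M^*)=P^*.
\end{align*}
Hence $PP^*=P\cl{E}(M^*)=\cl{E}(PM^*)=\cl{E}(P^*)=P^*$. So $P$ is a projection, and
$0\le T_Z\le d$.

Now let $Q=1-P$ and $t=\tau(Q)=d-T_Z$, and put $v=Q(u\otimes1)$. As $Q$ is a module
map, $Q=(m\otimes1)(1\otimes v)$. By \eqref{eq:tau} we have $v^*v=d^{-1}t$. Since
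$m^*m\le d$, we get
\[
Q=Q^*Q=(1\otimes v^*)(m^*m\otimes1)(1\otimes v)\le1\otimes t.
\]
The two sides commute, so $Q(1\otimes(1-t))\le0$. Let $f$ be the positive part of
$1-t$. Multiplying by $1\otimes f$ gives $Q(1\otimes f^2)\le0$, and hence
$Q(1\otimes f^2)=0$. Applying $\tau$, we find $tf^2=0$. Thus $t$ has no spectrum in
$(0,1)$, which is the assertion.
\end{proof}

\subsection{Growth of the tensor powers}
From now on $\cl{C}$ is the category generated by $A$, and $N=N_A$. The matrix
$N=(N_{st})$ is symmetric, its graph is connected, and $\sum_tN_{st}d_t=d\,d_s$.

\begin{lemm}\label{lemm:growth}
For all $k\ge0$ we have $\dim\End(A^{\otimes k})\ge(k+1)^{1-d^2}d^{2k}$.
\end{lemm}
\begin{proof}
Fix $k\ge1$ and work in $\End(A^{\otimes(k+1)})$. Let $\sigma_i$ be the braiding of
the factors $i$ and $i+1$, and let $e$ be the projection $d^{-1}RR^*$ on the last
two factors. Then $\tr((y\otimes1)e)=d^{-2}\tr(y)$ for $y\in\End(A^{\otimes k})$. By
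naturality and $R^*\sigma_{A,A}^*=R^*$,
\[
(1\otimes R^*)(\sigma_{A,A}\otimes1)(1\otimes R)
=(1\otimes R^*\sigma_{A,A}^*)(R\otimes1)=1,
\]
so $e\sigma_{k-1}e=d^{-1}e$ when $k\ge2$.

For $1\le l\le k$ put $b_l=\sigma_l\sigma_{l+1}\cdots\sigma_{k-1}$, with $b_k=1$, and
$e_l=b_leb_l^*$. If $l<l'$, the braid relations give
\[
b_{l'}^*b_l=(\sigma_l\cdots\sigma_{k-2})\,\sigma_{k-1}\,
(\sigma_{k-2}^*\cdots\sigma_{l'-1}^*).
\]
Both bracketed unitaries commute with $e$. Hence
$\tr(e_le_{l'})=\tr(e\sigma_{k-1}e\sigma_{k-1}^*e)=d^{-4}$, while $\tr(e_l)=d^{-2}$.
The average $\bar{e}=k^{-1}\sum_le_l$ therefore satisfies
\begin{equation}\label{eq:average}
d^4\tr(\bar{e}^2)=1+\frac{d^2-1}{k}.
\end{equation}

Let $a_k(s)$ be the multiplicity of $U_s$ in $A^{\otimes k}$, and let $z_s^{(k)}$ be
the corresponding isotypic projection. Then $\mu_k(s)=a_k(s)d_s/d^k$ is a
probability distribution. The projections
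$p_{st}=(z_s^{(k)}\otimes1)z_t^{(k+1)}$ are mutually orthogonal and commute with
every $b_l$. Naturality gives $z_t^{(k+1)}e=(z_t^{(k-1)}\otimes1\otimes1)e$. It
follows that
\begin{align*}
\alpha(s,t)&:=\tr(p_{st})=\frac{a_k(s)N_{st}d_t}{d^{k+1}},\\
\beta(s,t)&:=d^2\tr(p_{st}\bar{e})=d^2\tr(p_{st}e)
=\tr\bigl(z_s^{(k)}(z_t^{(k-1)}\otimes1)\bigr)=\frac{a_{k-1}(t)N_{st}d_s}{d^k}.
\end{align*}
Thus $\beta$ is a probability distribution with marginals $\mu_k$ and $\mu_{k-1}$.
On its support we have $\alpha>0$ and $\beta(s,t)/\alpha(s,t)=g_k(s)/g_{k-1}(t)$,
where $g_k(s)=d^kd_s/a_k(s)$.

Put $h_k=\sum_s\mu_k(s)\log g_k(s)$, so that $h_0=0$. By Jensen's inequality,
Bessel's inequality for the orthogonal family $(p_{st})$, and \eqref{eq:average},
\[
h_k-h_{k-1}=\sum\beta\log\frac{\beta}{\alpha}\le\log\sum\frac{\beta^2}{\alpha}
\le\log\Bigl(1+\frac{d^2-1}{k}\Bigr)\le(d^2-1)\log\frac{k+1}{k}.
\]
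The last step is Bernoulli's inequality, which applies since $d=1$ or $d\ge2$.
Hence $h_k\le(d^2-1)\log(k+1)$. By Jensen's inequality again,
\[
d^{-2k}\dim\End(A^{\otimes k})=\sum_s\mu_k(s)g_k(s)^{-1}\ge\exp(-h_k)
\ge(k+1)^{1-d^2}.\qedhere
\]
\end{proof}

\subsection{Finite depth and integrality}

\begin{thrm}\label{thrm:finite depth}
The category $\cl{C}$ generated by $A$ is a fusion category, and
\begin{equation}\label{eq:bound}
\frac{1}{\dim\cl{C}}\ge\sup_{k\ge1}\Bigl((k+1)^{1-d^2}-(1-d^{-1})^{2k}\Bigr)>0.
\end{equation}
If all objects of $\cl{C}$ have integer dimension, then
$\prod_{j=0}^d([A]-j)=0$ in the fusion ring of $\cl{C}$.
\end{thrm}
\begin{proof}
The braiding of $\cl{C}$ extends to ind-objects, and
$X\mapsto(X,\sigma_{-,X})$ is a braided unitary tensor functor
$\cl{C}\to\cl{Z}(\ind\cl{C})$. So $A$ is a commutative Q-system in
$\cl{Z}(\ind\cl{C})$, and we may apply Lemma \ref{lemm:gap} there to $Z=Z_{\reg}$.
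In this case $M=\sigma_{Z,A}c_A$. Since $\sigma_{Z,A}$ is natural for all morphisms
of $\ind\cl{C}$, we have $(1\otimes\zeta_t^*)\sigma_{Z,A}=\zeta_t^*\otimes1$. Then
\eqref{eq:regular} gives
\[
\zeta_t^*T_Z\zeta_s=\Tr_A\bigl((\zeta_t^*\otimes1)c_A(1\otimes\zeta_s)\bigr)=N_{st}.
\]
Thus $N$ is the image of $T_Z$ under the unital $\ast$-representation of $\End(Z)$
on the Hilbert space $\Hom_{\ind\cl{C}}(\one,Z)$. Consequently
\[
\Sp N\subset\Sp T_Z\subset[0,d-1]\cup\{d\}.
\]

Let $\nu$ be the spectral measure of $N$ at $\delta_{\one}$. Then
\[
\dim\End(A^{\otimes k})=\|N^k\delta_{\one}\|^2\le\nu(\{d\})d^{2k}+(d-1)^{2k}.
\]
By Lemma \ref{lemm:growth}, $\nu(\{d\})$ is at least the supremum in
\eqref{eq:bound}. This supremum is positive, because its first term decays
polynomially and its second exponentially. Hence $d$ is an eigenvalue of $N$.

Let $\eta\in\ell^2(\irr\cl{C})$ be a real eigenvector for $d$, and put
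$f(s)=\eta(s)/d_s$. Then $f$ vanishes at infinity, and $f(s)$ is the average of the
values $f(t)$ with the weights $N_{st}d_t/(d\,d_s)$. The function $\abs{f}$ attains
its maximum, and the graph of $N$ is connected, so $f$ is a non-zero constant.
Therefore $\irr\cl{C}$ is finite and the eigenspace is spanned by $(d_s)_s$. In
particular $\nu(\{d\})=1/\dim\cl{C}$, which proves \eqref{eq:bound}.

Assume now that all dimensions in $\cl{C}$ are integers. The object $Z$ lies in
$\cl{C}$, as $\irr\cl{C}$ is finite. Let $\lambda\in\Sp N$, and let $p\neq0$ be the
spectral projection of $T_Z$ at $\lambda$. With $P$ as in Lemma \ref{lemm:gap},
$P(1\otimes p)$ is a projection, and
\[
\Tr_{A\otimes Z}\bigl(P(1\otimes p)\bigr)=\Tr_Z(T_Zp)=\lambda\Tr_Z(p).
\]
The trace of a projection is the dimension of an object, so $\lambda$ is rational.
It is also an eigenvalue of an integer matrix. Hence $\Sp N\subset\{0,1,\dots,d\}$.
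As $N$ is symmetric, $\prod_{j=0}^d(N-j)=0$, and applying this to $\delta_{\one}$
gives the identity in the fusion ring.
\end{proof}

\begin{rema}
We have not tried to optimize \eqref{eq:bound}. Its right hand side is
non-increasing in $d$, so it bounds the size of the integer matrix $N$ uniformly
for $d\le D$. Since $d=\|N\|$, only finitely many numbers below a given $D$ are
dimensions of commutative Q-systems. Irreducible finite index inclusions of local
conformal nets give commutative Q-systems \cite[Theorem 4.9]{LRe}. Hence these
inclusions always have finite depth, and their indices form a discrete set.
\end{rema}

The next lemma is Blichfeldt's argument \cite{Bl} for permutation characters.

\begin{lemm}\label{lemm:Blichfeldt}
Let $\cl{F}$ be a unitary fusion category generated by a self-dual object $X$ of
integer dimension $n$. If $\prod_{j=0}^n([X]-j)=0$ in its fusion ring, then
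$\dim\cl{F}$ divides $n!$.
\end{lemm}
\begin{proof}
The symmetric matrix $N_X$ has spectrum in $\{0,\dots,n\}$. By the Perron--Frobenius
theorem, its eigenspace for $n$ is spanned by $(d_s)_s$. So the integer matrix
$\prod_{j=0}^{n-1}(N_X-j)$ is $n!$ times the orthogonal projection onto this line.
Its $(\one,\one)$-entry is $n!/\dim\cl{F}$.
\end{proof}

\section{Descent to a finite quotient}

In this section we write $\cl{H}=\cl{O}(\hat{\Gamma})$. For a quantum subgroup
$\Gamma'$ we write $\cl{K}=\cl{O}(\hat{\Gamma'})$, $\cl{K}^+=\cl{K}\cap\ker\eps$ and
$\omega=\omega_{\Gamma'}$.

\subsection{The quasi-regular representation}

\begin{lemm}\label{lemm:GNS}
Suppose that $[\Gamma:\Gamma']=n<\infty$. Then $\omega$ is a state on $\cl{H}$, and
its GNS space is $V=\cl{H}/\cl{H}\cl{K}^+$, which has dimension $n$. In particular
$n$ is the rank of the form $(x,y)\mapsto\omega(x^*y)$.
\end{lemm}
\begin{proof}
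With $\xi_i$ as in Proposition \ref{prop:index} we have
$E(x^*x)=\sum_iE(\xi_i^*x)^*E(\xi_i^*x)$, and so
$\omega(x^*x)=\sum_i\abs{\omega(\xi_i^*x)}^2\ge0$. If this vanishes, then every
$E(\xi_i^*x)$ lies in $\cl{K}^+$, and $x\in\cl{H}\cl{K}^+$. Conversely,
$\omega(xy)=\omega(x)\eps(y)$ for $y\in\cl{K}$, so $\cl{H}\cl{K}^+$ consists of null
vectors. The space $V$ is spanned by the images of the $\xi_i$. Every functional on
$V$ is a coefficient of a $\ast$-representation of $\cl{H}$, and hence lies in
$\ell^{\infty}(\Gamma)$. Thus the dual of $V$ is $\ell^{\infty}(\Gamma/\Gamma')$,
which has dimension $n$.
\end{proof}

Let $\Omega\in V$ be the cyclic vector. The passage from a central state to a
Yetter--Drinfeld module in the following proof is the one used in \cite{DFY}.

\begin{prop}\label{prop:Q-system}
The space $V$ is a commutative Q-system in $\YD(\Gamma)$.
\end{prop}
\begin{proof}
Define $\delta(x\Omega)=x_{(2)}\Omega\otimes x_{(3)}S^{-1}(x_{(1)})$. For
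$y\in\cl{K}$ we have $y\Omega=\eps(y)\Omega$, and so
$y_{(2)}\Omega\otimes y_{(3)}S^{-1}(y_{(1)})=\eps(y)\Omega\otimes1$. Hence $\delta$
is well defined. It is a coaction satisfying \eqref{eq:YD}. For $\xi=x\Omega$ and
$\eta=y\Omega$ with $x,y\in\cl{H}$, equation \eqref{eq:E} gives
\begin{align*}
\ip{\xi_{(0)},\eta_{(0)}}\xi_{(1)}^*\eta_{(1)}
&=S(x_{(1)}^*)\,\omega(x_{(2)}^*y_{(2)})\,x_{(3)}^*y_{(3)}\,S^{-1}(y_{(1)})\\
&=S(x_{(1)}^*)\,x_{(2)}^*y_{(2)}\,S^{-1}(y_{(1)})\,\omega(x_{(3)}^*y_{(3)})
=\omega(x^*y)1.
\end{align*}
So $\delta$ is unitary and $V\in\YD(\Gamma)$.

Suppose that $Y\in\YD(\Gamma)$ and $\eta\in Y$ satisfy $\delta(\eta)=\eta\otimes1$
and $\cl{K}^+\eta=0$. By \eqref{eq:YD}, the map $x\Omega\mapsto x\eta$ is a morphism
$V\to Y$. This gives morphisms
\[
w\colon V\to V\otimes V,\quad\Omega\mapsto\Omega\otimes\Omega,\qquad\qquad
\epsilon\colon V\to\C,\quad\Omega\mapsto1.
\]
The identity $(\omega\otimes\omega)\Delta=\omega$ shows that $w$ is an isometry. A
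morphism out of $V$ is determined by its value at $\Omega$. Evaluating there, we see
that $w$ is coassociative with counit $\epsilon$, and that $\sigma_{V,V}w=w$.
Therefore $m=\|\epsilon\|w^*$ and $u=\|\epsilon\|^{-1}\epsilon^*$ make $V$ a
commutative Q-system.
\end{proof}

\subsection{The descent theorem}

\begin{lemm}\label{lemm:preimage}
For a finite quotient $q\colon\Gamma\to F$ and a quantum subgroup $\Gamma'$ of
$\Gamma$, the following conditions are equivalent:
\begin{enumerate}
\item $\Gamma'$ is the preimage of a quantum subgroup $F'$ of $F$.
\item $\omega$ vanishes on $\ker q$.
\item $\Gamma'_{\hyp}$ is $q$-stable.
\item $\Gamma'_{\hyp}$ contains $\stker q_{\hyp}$.
\end{enumerate}
In this case $[\Gamma:\Gamma']=[F:F']<\infty$.
\end{lemm}
\begin{proof}
Let $F'$ be any quantum subgroup of $F$, and put $\omega'=\omega_{F'}\circ q$. By
\eqref{eq:E}, $(q\otimes\id)\Delta(x)$ lies in $\cl{O}(\hat{F'})\otimes\cl{H}$ if
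and only if $\omega'(x_{(1)})x_{(2)}=x$. The operator $(\id\otimes\omega')(U_{\pi})$
is a projection. All coefficients of $\pi$ satisfy the last equation if this
projection is $1$, and no non-zero coefficient does if and only if it is $0$. Hence
$\Gamma'$ is the preimage of $F'$ if and only if $\omega=\omega_{F'}\circ q$. In
particular (i) implies (ii).

Assume (ii) and write $\omega=\varphi\circ q$. For $\rho\in q_{\hyp}(\pi)$, the
operator $(\id\otimes\varphi)(U_{\rho})$ is $1$ if $\pi\in\Gamma'_{\hyp}$ and $0$
otherwise. This gives (iii). If (iii) holds, the subhypergroup
$F'_{\hyp}=q_{\hyp}(\Gamma'_{\hyp})$ satisfies $\omega=\omega_{F'}\circ q$, so (i)
holds. Clearly (iii) implies (iv).

Assume (iv), and suppose that $q_{\hyp}(\pi)$ meets $q_{\hyp}(\pi')$. Then
$\one\in q_{\hyp}(\rho)$ for some $\rho\in\bar{\pi}\star\pi'$. This $\rho$ lies in
the stable kernel, so $\pi'\in\pi\star\Gamma'_{\hyp}$. This proves (iii), and shows
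that there are at most $\abs{F_{\hyp}}$ cosets. The index is therefore finite. Since
$q$ is surjective and $\omega=\omega_{F'}\circ q$, it equals $[F:F']$ by Lemma
\ref{lemm:GNS}.
\end{proof}

A \emph{grading} of $\rep^{\fin}\hat{\Gamma}$ by a group $G$ is a map
$\pi\mapsto g_{\pi}$ from $\Gamma_{\hyp}$ to $G$ such that $g_{\rho}=g_{\pi}g_{\pi'}$
for $\rho\in\pi\star\pi'$. Gradings correspond to the morphisms
$q\colon\Gamma\to G$ of the form $(\id\otimes q)(U_{\pi})=1\otimes g_{\pi}$.

\begin{thrm}\label{thrm:main}
Let $\Gamma'$ be a quantum subgroup of index $n<\infty$ in a discrete quantum
group $\Gamma$.
\begin{enumerate}
\item There is a finite quotient $q\colon\Gamma\to F$, with $\abs{F}$ dividing
$n!$, such that $\Gamma'$ is the preimage of a quantum subgroup of index $n$ in $F$.
\item There is a finite quantum subgroup $\Phi$ of $\Gamma$, with $\abs{\Phi}$
dividing $n!$ and $\pi\star\Phi_{\hyp}=\Phi_{\hyp}\star\pi$ for all
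$\pi\in\Gamma_{\hyp}$, which has the following property: if $\Phi$ is trivial,
then $F$ is an ordinary group and $q$ comes from an $F$-grading of
$\rep^{\fin}\hat{\Gamma}$.
\end{enumerate}
\end{thrm}
\begin{proof}
Let $\cl{C}\subset\YD(\Gamma)$ be the category generated by $V$. It is a fusion
category by Proposition \ref{prop:Q-system} and Theorem \ref{thrm:finite depth}. A
fusion category has only one positive dimension function. So the dimension of each
object of $\cl{C}$ is its dimension as a vector space, and the same holds for the
other fusion categories in this proof. By Theorem \ref{thrm:finite depth} and Lemma
\ref{lemm:GNS},
\begin{equation}\label{eq:polynomial}
\prod_{j=0}^n([V]-j)=0
\end{equation}
in the fusion ring of $\cl{C}$. This identity persists under any tensor functor.

(i) Let $I\subset\cl{H}$ be the common annihilator of the objects of $\cl{C}$, and
let $q\colon\cl{H}\to\cl{H}/I$ be the quotient map. The algebra $\cl{H}/I$ acts
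faithfully on the direct sum of the finitely many irreducible objects of $\cl{C}$,
so it is a finite dimensional C*-algebra. As $\cl{C}$ is closed under tensor
products, $(q\otimes q)\Delta$ vanishes on $I$. Hence $\cl{H}/I$ inherits a
coproduct, together with the cancellation property. Thus $\cl{H}/I=\cl{O}(\hat{F})$
for a finite quotient $q\colon\Gamma\to F$.

The finite dimensional $\ast$-representations of $\cl{H}/I$ form a unitary fusion
category of dimension $\abs{F}$. By the definition of $I$, it is generated by the
self-dual object $V$. So $\abs{F}$ divides $n!$ by \eqref{eq:polynomial} and Lemma
\ref{lemm:Blichfeldt}. Finally, $\omega(x)=\ip{\Omega,x\Omega}$ vanishes on $I$, and
Lemma \ref{lemm:preimage} applies.

(ii) Let $\Phi_{\hyp}$ be the set of irreducible representations of $\hat{\Gamma}$
which occur in objects of $\cl{C}$. It is a finite subhypergroup, and
$\rep^{\fin}\hat{\Phi}$ is a fusion category of dimension $\abs{\Phi}$ generated by
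$V$. As before, $\abs{\Phi}$ divides $n!$. The isomorphisms
$\pi\otimes Y\cong Y\otimes\pi$ for $Y\in\cl{C}$ give
$\pi\star\Phi_{\hyp}=\Phi_{\hyp}\star\pi$.

Suppose that $\Phi$ is trivial. Then the coaction on every $Y\in\cl{C}$ is trivial,
and \eqref{eq:YD} gives $x_{(2)}\xi\otimes x_{(1)}=x_{(1)}\xi\otimes x_{(2)}$ for
$\xi\in Y$. Hence $q(x_{(2)})\otimes x_{(1)}=q(x_{(1)})\otimes x_{(2)}$. For an
irreducible representation $U_{\pi}=(u_{ij})$ this reads
\[
\sum_kq(u_{kj})\otimes u_{ik}=\sum_kq(u_{ik})\otimes u_{kj}.
\]
The $u_{ij}$ are linearly independent, so $q(u_{ij})=\delta_{ij}g_{\pi}$ for some
$g_{\pi}$, which must be group-like. These elements span $\cl{O}(\hat{F})$. Thus $F$
is a finite group and $\pi\mapsto g_{\pi}$ is a grading.
\end{proof}

\begin{coro}\label{coro:residual}
A quantum subgroup of $\Gamma$ has finite index if and only if its hypergroup
contains $\stker q_{\hyp}$ for some finite quotient $q$. Hence the intersection of
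all finite index subhypergroups of $\Gamma_{\hyp}$ is $\bigcap_q\stker q_{\hyp}$,
where $q$ runs over the finite quotients of $\Gamma$.
\end{coro}
\begin{proof}
Combine Theorem \ref{thrm:main} (i) with Lemma \ref{lemm:preimage}.
\end{proof}

\begin{rema}
For a fixed finite quotient $q$, the subhypergroups containing $\stker q_{\hyp}$
correspond to the subhypergroups of the \emph{finite} hypergroup
$\stker q_{\hyp}\backslash\Gamma_{\hyp}/\stker q_{\hyp}$, by
\cite[Theorem 3.4.6]{Zi}. Since $q$ factors through $\Gamma_{\uni}$, its stable
kernel contains that of the unimodularization. This recovers
\cite[Theorem 4.11]{Ho}.
\end{rema}

\subsection{Sharpness}
The bound $n!$ is attained by $S_{n-1}\subset S_n$, which is not the preimage of a
subgroup of any proper quotient of $S_n$. For the other two claims we use a single
discrete quantum group. It is obtained by twisting, a procedure that C.~Galindo and
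S.~Natale \cite{GN} used to destroy normality in finite dimensions.

Let $G=SO(3)\times S_3$. Fix a rotation $a\in SO(3)$ of order two, a transposition
$b\in S_3$ and a $3$-cycle $c\in S_3$. In the group von Neumann algebra $L(G)$ put
$a_{\pm}=(1\pm a)/2$ and $b_{\pm}=(1\pm b)/2$. The unitary
\[
J=a_+\otimes1+a_-\otimes b=1\otimes b_++a\otimes b_-
\]
is a bicharacter on the dual of $\ip{a,b}\cong(\Z/2\Z)^2$, and hence a $2$-cocycle.
So there is a discrete quantum group $\Gamma$ with
\[
\ell^{\infty}(\Gamma)=L(G),\qquad\Delta(g)=J(g\otimes g)J^*\quad(g\in G),
\]
and $\Gamma_{\hyp}$ is the hypergroup $\irr G$ (see \cite[Chapter 3]{NT}).

\begin{exam}[No normal subgroup of finite index]
The quantum subgroups of $\Gamma$ are the $\Gamma_L$ with hypergroup $\irr(G/L)$,
where $L$ is a closed normal subgroup of $G$. By Proposition \ref{prop:index},
finiteness of the index depends only on the hypergroups. As for the untwisted dual
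of $G$, it holds exactly when $L$ is finite. We have
\[
\Delta(c)=a_+c\otimes c+a_-c\otimes c^{-1}.
\]
Let $\Gamma'=\Gamma_{A_3}$. Then $\omega=(1+c+c^{-1})/3$, and
\[
3\Delta(\omega)=1\otimes1+(a_+c+a_-c^{-1})\otimes c+(a_+c^{-1}+a_-c)\otimes c^{-1}.
\]
This tensor has rank $3$, so $[\Gamma:\Gamma']=3$ by Lemma \ref{lemm:GNS}.

Every finite normal subgroup of $G$ lies in $S_3$. So the finite index quantum
subgroups contained in $\Gamma'$ are the $\Gamma_L$ with $L=A_3$ or $L=S_3$. Let
$i^*\colon\ell^{\infty}(\Gamma)\to\ell^{\infty}(\Gamma_L)=L(G/L)$ be the restriction
map. In both cases $i^*(c)=1$ and $i^*(a_-)\neq0$. Hence
\[
(\id\otimes i^*)\Delta(c)=c\otimes1,\qquad
(i^*\otimes\id)\Delta(c)=i^*(a_+)\otimes c+i^*(a_-)\otimes c^{-1}\neq1\otimes c.
\]
So $c$ belongs to $\ell^{\infty}(\Gamma/\Gamma_L)$ but not to
$\ell^{\infty}(\Gamma_L\backslash\Gamma)$. Thus $\Gamma'$ contains no normal quantum
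subgroup of $\Gamma$ of finite index.
\end{exam}

\begin{exam}[Failure for right coideals]
Choose a rotation $r\in SO(3)$ of order two such that $ra$ has infinite order. Then
\[
\Delta(b)=b\otimes b,\qquad\Delta(r)=r\otimes rb_++ara\otimes rb_-.
\]
So $1,b,r,rb$ span a four dimensional left coideal $\ast$-subalgebra of
$\ell^{\infty}(\Gamma)$. By the duality for coideals \cite[Theorem 3.9]{KS}, it is
the orthogonal coideal $B^{\perp}$ of a right coideal $B\subset C(\hat{\Gamma})$.
The index of $B$ is $4$ by \cite[Proposition 3.5]{Ho}. If $B$ were induced from a
finite quotient $F$, then $B^{\perp}$ would lie in the finite dimensional Hopf
subalgebra $\ell^{\infty}(F)\subset\ell^{\infty}(\Gamma)$. Slicing $\Delta(r)$ shows
that this subalgebra would contain $r$ and $ara$. It would then contain all powers
of $(ra)^2$, which are linearly independent. So $B$ is not induced from any finite
quotient.
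\end{exam}

\section{Application to free products of discrete quantum groups}

\subsection{Subgroups coming from the chain group}
The \emph{chain group} $\Ch(\Gamma)$ is the target of the universal grading
$\deg\colon\Gamma_{\hyp}\to\Ch(\Gamma)$. The map $\deg$ is surjective. For a subgroup
$H\subset\Ch(\Gamma)$, let $\Gamma_H$ be the quantum subgroup with hypergroup
$\deg^{-1}(H)$.

\begin{thrm}\label{thrm:chain}
Suppose that $\Gamma$ has no non-trivial finite quantum subgroup $\Phi$ with
$\pi\star\Phi_{\hyp}=\Phi_{\hyp}\star\pi$ for all $\pi\in\Gamma_{\hyp}$. Then
$H\mapsto\Gamma_H$ is an index-preserving bijection from the finite index subgroups
of $\Ch(\Gamma)$ onto the finite index quantum subgroups of $\Gamma$.
\end{thrm}
\begin{proof}
The map is injective because $\deg$ is surjective. We have
$\pi'\in\pi\star\deg^{-1}(H)$ if and only if $\deg(\pi)^{-1}\deg(\pi')\in H$. By
Proposition \ref{prop:index}, $\Gamma_H$ has finite index if and only if $H$ does.
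The functional $\omega_{\Gamma_H}$ is the pull-back of the indicator function of $H$
under the surjection $\cl{O}(\hat{\Gamma})\to\C[\Ch(\Gamma)]$. So the two indices
agree by Lemma \ref{lemm:GNS}.

Let $\Gamma'$ be of finite index. The quantum subgroup $\Phi$ of Theorem
\ref{thrm:main} is trivial by assumption. Hence
$\Gamma'_{\hyp}=\{\pi\mid g_{\pi}\in F'\}$ for a grading $g$ by a finite group $F$
and a subgroup $F'\subset F$. Since $g$ factors through $\deg$, we get
$\Gamma'=\Gamma_H$ for some $H$.
\end{proof}

The hypothesis holds in particular when $\hat{\Gamma}$ is \emph{connected}, meaning
that $\Gamma$ has no non-trivial finite quantum subgroup at all. This covers
connected compact groups, their Drinfeld--Jimbo deformations, and the free unitary
quantum groups.

\subsection{Free products}
Let $\Gamma=\bigast_{\lambda}\Gamma_{\lambda}$. By \cite[Theorem 3.10]{Wa},
$\Gamma_{\hyp}$ consists of the reduced words in the non-trivial elements of the
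hypergroups $(\Gamma_{\lambda})_{\hyp}$. Moreover $w\star w'=\{ww'\}$ whenever the
concatenation $ww'$ is reduced.

\begin{coro}\label{coro:free product}
Suppose that at least two of the $\Gamma_{\lambda}$ are non-trivial. Then
$H\mapsto\Gamma_H$ is an index-preserving bijection from the finite index subgroups
of $\bigast_{\lambda}\Ch(\Gamma_{\lambda})$ onto the finite index quantum subgroups
of $\bigast_{\lambda}\Gamma_{\lambda}$.
\end{coro}
\begin{proof}
By the universal property of the free product, a grading for $\Gamma$ is the same as
a family of gradings for the factors. So
$\Ch(\Gamma)=\bigast_{\lambda}\Ch(\Gamma_{\lambda})$, and it remains to check the
hypothesis of Theorem \ref{thrm:chain}.

Suppose that $\Phi$ is a non-trivial finite quantum subgroup with
$\pi\star\Phi_{\hyp}=\Phi_{\hyp}\star\pi$ for all $\pi$. Take a word
$w\in\Phi_{\hyp}$ of maximal length. Its first and last letters belong to the same
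factor, since otherwise $ww$ would be a longer word in $\Phi_{\hyp}$. Let $\pi$ be a
non-trivial letter from another factor. Then $\pi w\in w'\star\pi$ for some
$w'\in\Phi_{\hyp}$. It follows that $w'\in\pi w\star\bar{\pi}=\{\pi w\bar{\pi}\}$,
which contradicts the maximality of $w$.
\end{proof}

\begin{exam}
For a compact group $K$, the chain group of $\hat{K}$ is the dual of the center
$Z(K)$ \cite{Mu}. Let $(K_{\lambda})_{\lambda}$ be arbitrary compact groups, at least
two of them non-trivial. Then the finite index quantum subgroups of
$\bigast_{\lambda}\hat{K_{\lambda}}$ are classified by the finite index subgroups of
$\bigast_{\lambda}\hat{Z(K_{\lambda})}$. For connected simply-connected Lie groups
this is \cite[Corollary 5.7]{Ho}. At the other extreme, $\hat{S_3}\ast\hat{S_3}$ has
no proper quantum subgroup of finite index, although it has the finite quotient
$\hat{S_3}\times\hat{S_3}$ and each factor has a quantum subgroup of index $3$.
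\end{exam}

\end{document}
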